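\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\numberwithin{equation}{section}

\begin{document}

\title{Wall crossing and homotopy types of moduli spaces on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

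Let $X$ be an Enriques surface over $\CC$. The Mukai vector of a sheaf or a complex $E$ on $X$ is $v(E)=(r,c,s/2)$, where $r=\rk E$, $c=c_1(E)\in\Num(X)$ and $s=2\chi(E)-r$. The Mukai pairing is given by
\begin{equation}
\langle v(E),v(F)\rangle=-\chi(E,F),\qquad \langle v^2\rangle=(c^2)-rs .
\end{equation}
For an ample divisor $H$ and a line bundle $L$, we write $M_H(v,L)$ for the moduli space of stable sheaves with Mukai vector $v$ and determinant $L$. We call $H$ general if it lies on no wall for $v$. If $v$ is primitive of odd rank and $H$ is general, then $M_H(v,L)$ is smooth and projective of dimension $2n=\langle v^2\rangle+1$. In rank one it is the Hilbert scheme of points $X^{[n]}$.

On a K3 surface, the moduli spaces for primitive $v$ and general $H$ are deformation equivalent to Hilbert schemes (\cite{GH}, \cite{O}, \cite{H}, \cite{Y1}). Much of this picture is known to survive on Enriques surfaces. Yoshioka \cite{Y2} proved that, for odd rank on an unnodal surface, $M_H(v,L)$ has the Hodge numbers of $X^{[n]}$. Beckmann \cite{Bk} and Nuer and Yoshioka \cite{NY} proved that it is birational to $X^{[n]}$. In the K3 case, birational equivalence implies deformation equivalence by a theorem of Huybrechts \cite{H}. That theorem does not apply here, and as far as we know the following question has remained open.

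\vspace{.5pc}
{\bf Problem.} For $v$ primitive of odd rank and $H$ general, is $M_H(v,L)$ deformation equivalent to $X^{[n]}$?
\vspace{.5pc}

In section \ref{sect:gieseker}, we shall show that the answer is negative in every rank $r>1$ and every dimension $2n>2$.

\begin{thm}\label{thm:A}
Let $X$ be a very general Enriques surface, $r\ge 3$ an odd integer and $n\ge 2$. Then there are a primitive Mukai vector $v$ with $\rk v=r$ and $\langle v^2\rangle=2n-1$, a line bundle $L$ and a general $H$ such that $M_H(v,L)\neq\emptyset$ and
\begin{equation}
H^*(M_H(v,L),\QQ)\not\cong H^*(X^{[n]},\QQ)
\end{equation}
as graded rings. In particular, $M_H(v,L)$ is neither deformation equivalent nor homotopy equivalent to the Hilbert scheme of points on an Enriques surface.
\end{thm}

On a K3 surface, moduli spaces of Bridgeland stable objects give no new deformation types. In section \ref{sect:bridgeland}, we shall see that on an Enriques surface the number of homotopy types grows with the dimension.

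\begin{thm}\label{thm:B}
Let $X$ be a very general Enriques surface, $n\ge 4$ and $J=\lfloor (n+1)/2\rfloor$. Then there are smooth projective moduli spaces $M_0=X^{[n]},M_1,\dots,M_J$ of Bridgeland stable objects, all with the Mukai vector and the determinant of an ideal sheaf of $n$ points, whose rational cohomology rings are pairwise non-isomorphic.
\end{thm}

It is well known that a flop can change the intersection form on $H^2$. We compute this change by the method of Ellingsrud and G\"ottsche \cite{EG} and Friedman and Qin \cite{FQ}. The remaining point is to exclude that the new form is equivalent to the old one under some other identification of $H^2$. For this we observe that the form of $X^{[n]}$ is a product of quadrics from a single pencil. Such a product is rigid under perturbations which vanish to high order along a linear subspace.

We do not classify all the homotopy types. The proof of Theorem \ref{thm:A} gives two explicit adjacent chambers and shows that at least one of them has the stated property. The lower bound of Theorem \ref{thm:B} is proved only for Bridgeland moduli spaces.

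\section{Preliminaries}\label{sect:pre}

{\it Notation.}
Let $\pi:\widetilde X\to X$ be the K3 cover. From now on $X$ is very general. We only use the following two consequences.
\begin{itemize}
\item[(G1)] $\Pic(\widetilde X)=\pi^*\Pic(X)$.
\item[(G2)] There is an elliptic pencil on $X$ whose half-fibres $C_1,C_2$ are smooth.
\end{itemize}
By (G1), $X$ has no $(-2)$-curve. Hence effective divisors are nef, and the ample cone is the positive cone. The lattice $\Num(X)$ is even and unimodular of signature $(1,9)$.

Let $I$ be an ideal of a polynomial ring generated by linear forms. We denote by $\ord_I F$ the largest $m$ with $F\in I^m$. The graded ring $\bigoplus_m I^m/I^{m+1}$ is again a polynomial ring, so $\ord_I$ is additive on products.

\subsection{The intersection form}
Let $K(X)_\QQ$ be the rational numerical Grothendieck group, which has dimension $12$. For a family $\cE$ of objects on $X$ parametrized by $T$, we set
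\begin{equation}
\lambda_\cE(x):=c_1\bigl(p_{T!}(\cE\otimes p_X^*x)\bigr)\in H^2(T,\QQ),\qquad x\in K(X)_\QQ .
\end{equation}
Tensoring $\cE$ with a line bundle $N$ on $T$ adds $\chi(E\otimes x)c_1(N)$ to $\lambda_\cE(x)$, where $E$ is a member of the family. For $v=v(E)$, we put
\begin{equation}
W_v:=\{x\in K(X)_\QQ\mid \chi(E\otimes x)=0\},\qquad \dim W_v=11 .
\end{equation}
Let $M$ be a smooth projective fine moduli space of dimension $2n$ with Mukai vector $v$. Its universal family defines a canonical map $\theta_M:=\lambda_\cE|_{W_v}$ and a form of degree $2n$,
\begin{equation}
F_M(x):=\int_M\theta_M(x)^{2n},\qquad x\in W_v .
\end{equation}

\begin{lem}\label{lem:surj}
Assume that $\rk v$ is odd and that $M=M_H(v,L)$ is projective and fine. Then $\theta_M:W_v\to H^2(M,\QQ)$ is surjective.
\end{lem}

\begin{proof}
For $E,F\in M$, the stable sheaves $F$ and $E\otimes K_X$ have different determinants. Hence $\Ext^2(E,F)=\Hom(F,E\otimes K_X)^\vee=0$. By the diagonal argument of \cite{ES} and \cite{Be}, the ring $H^*(M,\QQ)$ is then generated by the K\"unneth components of $\ch\cE$, for any universal sheaf $\cE$. The rational cohomology of $X$ is algebraic, so $\lambda_\cE$ is surjective.

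Choose an integral class $x_0$ with $\chi(E\otimes x_0)=1$. After twisting $\cE$ by a line bundle on $M$, we have $\lambda_\cE(x_0)=0$. Since $K(X)_\QQ=W_v\oplus\QQ x_0$, the claim follows.
\end{proof}

\subsection{The Hilbert scheme}
Let $v$ be the Mukai vector of an ideal sheaf of $n\ge2$ points. Then $t:=\rk x$ and $\alpha:=c_1(x)$ are coordinates on $W_v$. Write $H^2(X^{[n]},\QQ)=\mu(H^2(X,\QQ))\oplus\QQ\delta$ with $\delta=-c_1(\cO_X^{[n]})$. We have
\begin{equation}\label{eq:theta0}
\theta_{X^{[n]}}(x)=-c_1(x^{[n]})=-\mu(\alpha)+t\delta .
\end{equation}
Thus $\theta_{X^{[n]}}$ is an isomorphism. We set $F_0:=F_{X^{[n]}}$ and
\begin{equation}
Q:=(\alpha^2)-2(n-1)t^2 .
\end{equation}

\begin{lem}\label{lem:hilb}
There are rational numbers $\gamma_i$ such that
\begin{equation}\label{eq:F0}
F_0=(2n-1)!!\Bigl(Q^n-n(n-1)t^4Q^{n-2}+\sum_{i=3}^n\gamma_it^{2i}Q^{n-i}\Bigr).
\end{equation}
In particular, over $\CC$, $F_0$ is a product of quadrics of the form $Q+at^2$ up to a constant, and at least two different values of $a$ occur.
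\end{lem}

\begin{proof}
By the universality theorem \cite[Thm.~4.2]{EGL}, there are power series $a,b$ such that
\begin{equation}\label{eq:EGL}
\sum_{m\ge0}z^m\int_{S^{[m]}}e^{\mu(\alpha)-t\delta}=\exp\bigl((\alpha^2)a+c_2(S)b\bigr)
\end{equation}
for every surface $S$ with numerically trivial canonical class. By homogeneity, $a=\sum_{m\ge1}a_mt^{2m-2}z^m$ and $b=\sum_{m\ge1}b_mt^{2m}z^m$. The case $m=1$ gives $a_1=1/2$ and $b_1=0$. Pulling back to the blow-up of $S\times S$ along the diagonal, we find $\int_{S^{[2]}}\delta^4=c_2(S)/2$. Hence $b_2=1/48$.

For a K3 surface, the Fujiki relation gives $\int_{S^{[n]}}(\mu(\alpha)-t\delta)^{2n}=(2n-1)!!\,Q^n$. The series \eqref{eq:EGL} for $X$ is the series for a K3 surface multiplied by $\exp(-12b)$. Therefore $F_0$ is a form in $Q$ and $t^2$, and modulo $t^6$ we get
\begin{equation}
F_0-(2n-1)!!\,Q^n\equiv-\frac{(2n)!\,t^4}{4}\cdot\frac{((\alpha^2)/2)^{n-2}}{(n-2)!}
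\equiv-(2n-1)!!\,n(n-1)t^4Q^{n-2}.
\end{equation}
Finally, \eqref{eq:F0} has no term $t^2Q^{n-1}$ but has a nonzero term $t^4Q^{n-2}$. So it is not a multiple of any $(Q+at^2)^n$.
\end{proof}

\subsection{Simple walls}
Let $M^+$ and $M^-$ be smooth projective fine moduli spaces of dimension $2n$, with the same $v$ and $L$, for two stability conditions.

\begin{defn}\label{defn:simple}
$M^+$ and $M^-$ are separated by a simple wall if there is a non-empty projective fine moduli space $Z$ of pairs $(A,B)$ of simple objects, with $v(A)$, $v(B)$ fixed and $\det A\otimes\det B=L$, satisfying the following conditions.
\begin{enumerate}
\item $\Ext^2(A,A)=\Ext^2(B,B)=0$, and $\Ext^i(A,B)=\Ext^i(B,A)=0$ for $i\ne1$.
\item $k:=\langle v(A),v(B)\rangle\ge2$.
\item The objects of $M^+$ which are not in $M^-$ are exactly the non-split extensions $0\to A\to E\to B\to0$, and $E$ determines $(A,B)$. The same holds with $M^+,M^-$ and $A,B$ interchanged.
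\end{enumerate}
\end{defn}

Then $Z$ is smooth of dimension $2n-2k+1$. Let $\cA,\cB$ be universal families on $Z\times X$. For $x\in W_v$, we set
\begin{equation}
\theta_Z(x):=\lambda_\cA(x)+\lambda_\cB(x),\qquad \ell(x):=\chi(B\otimes x)=-\chi(A\otimes x).
\end{equation}

\begin{prop}[cf.~\cite{EG}, \cite{FQ}]\label{prop:wall}
For a simple wall, there is a polynomial $g$ on $W_v$ such that
\begin{equation}
F_{M^+}-F_{M^-}=\ell^{2k-1}g,\qquad
g\equiv(-1)^{k-1}\binom{2n}{2k-1}\int_Z\theta_Z^{2n-2k+1}\pmod{\ell}.
\end{equation}
Moreover $\theta_{M^+}$ is an isomorphism if and only if $\theta_{M^-}$ is.
\end{prop}

\begin{proof}
Let $P^+$ and $P^-$ be the $\mathbb{P}^{k-1}$-bundles over $Z$ with fibres $\mathbb{P}(\Ext^1(B,A))$ and $\mathbb{P}(\Ext^1(A,B))$, and let $h^\pm$ be their hyperplane classes. If $E$ is the extension with class $e\in\Ext^1(B,A)$, then by (1) the space $\Ext^1(E,E)$ has a filtration with factors
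\begin{equation}
\Ext^1(B,A)/\CC e,\qquad \Ext^1(A,A)\oplus\Ext^1(B,B),\qquad\Ext^1(A,B).
\end{equation}
Hence $P^+\to M^+$ is a closed embedding with normal space $\Ext^1(A,B)$, and similarly for $P^-$. Both have codimension $k\ge2$, and the universal families agree on the complements up to a twist. This proves the last claim.

Let $p:\widetilde M\to M^+$ be the blow-up along $P^+$. Its exceptional divisor is $D=P^+\times_ZP^-$. We perform the elementary modification of the pulled back universal family along its quotient on $D\times X$, which is a twist of $\cB$. By the usual computation (\cite{EG}, \cite{FQ}, and \cite{AB} for complexes), the fibre of the new family over $(e,e')\in D$ is the extension of $A$ by $B$ with class $e'$. So we get a birational morphism $q:\widetilde M\to M^-$ with
\begin{equation}
p^*\theta_{M^+}-q^*\theta_{M^-}=\ell\,[D].
\end{equation}
The universal extensions give $\theta_{M^\pm}|_{P^\pm}=\theta_Z\mp\ell h^\pm$. Therefore
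\begin{equation}
F_{M^+}-F_{M^-}=\ell\sum_{i=0}^{2n-1}\int_D(\theta_Z-\ell h^+)^i(\theta_Z+\ell h^-)^{2n-1-i}.
\end{equation}
A monomial contributes only if it contains $(h^+)^{k-1}(h^-)^{k-1}$. The claim now follows from the identity $\sum_i\binom{i}{k-1}\binom{2n-1-i}{k-1}=\binom{2n}{2k-1}$.
\end{proof}

\section{Moduli spaces of stable sheaves}\label{sect:gieseker}

\subsection{Rigidity along a hyperplane}
Let $W$ be a complex vector space of dimension $11$. We say that a form on $W$ is of Hilbert type if it is a nonzero multiple of \eqref{eq:F0} in suitable linear coordinates.

\begin{lem}\label{lem:rigid}
Let $F,F'$ be forms of Hilbert type on $W$ and $\ell\ne0$ a linear form. Then $\ord_\ell(F-F')$ is not an odd integer $\ge3$.
\end{lem}

\begin{proof}
Assume that $F\equiv F'\pmod{\ell^3}$. Let $(Q,t)$ and $(Q',t')$ be the quadrics and linear forms which appear in $F$ and $F'$. Every $Q+at^2$ has rank at least $10$, so it is irreducible modulo $\ell$.

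If $t\notin\CC\ell$, then the distinct factors of $F$ remain non-proportional modulo $\ell$, and by Lemma \ref{lem:hilb} there are at least two of them. If $t\in\CC\ell$, then $F$ is a power of one quadric modulo $\ell$. The same holds for $F'$. So there are two cases.

(I) Assume that $t,t'\notin\CC\ell$. We can write
\begin{equation}
F=\kappa\prod_iq_i^{e_i},\qquad F'=\kappa\prod_i(q_i')^{e_i},\qquad q_i'\equiv q_i\pmod\ell,
\end{equation}
where the $q_i$ are pairwise non-proportional irreducible quadrics modulo $\ell$. Suppose that $q_i'\ne q_i$ for some $i$. Let $\nu\in\{1,2\}$ be the minimum of the $\ord_\ell(q'_i-q_i)$, and write $q_i'=q_i+\ell^\nu m_i$. Then
\begin{equation}
F'-F\equiv\ell^\nu F\sum_ie_i\frac{m_i}{q_i}\pmod{\ell^{\nu+1}}.
\end{equation}
Since $\deg m_i<2$ and some $m_i$ is nonzero modulo $\ell$, the sum has a pole on the hyperplane $\ell=0$. Thus $\ord_\ell(F-F')=\nu\le2$, which is a contradiction. Therefore $F=F'$.

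(II) Assume that $t,t'\in\CC\ell$. After rescaling $Q'$, we have $Q'=Q+\ell m$ with $m$ linear. Then $F'-F$ is congruent modulo $\ell^2$ to a nonzero multiple of $\ell mQ^{n-1}$. Hence $m\in\CC\ell$. So $F-F'$ is a polynomial in $Q$ and $\ell^2$, and its order is even or infinite.
\end{proof}

\subsection{Construction of a simple wall}
We fix an odd integer $r\ge3$ and $n\ge2$, and set $b:=(r-1)(2n+r-1)$. Since $b$ is even, there is a primitive $c\in\Num(X)$ with $(c^2)=-b$. Let $L$ be a line bundle of class $c$. We put
\begin{equation}
v_1:=\Bigl(1,0,\frac12\Bigr),\qquad v_2:=\Bigl(r-1,c,-\frac{2n+r-1}{2}\Bigr),\qquad v:=v_1+v_2 .
\end{equation}
Then $\langle v_1^2\rangle=-1$, $\langle v_2^2\rangle=0$, $\langle v_1,v_2\rangle=n$ and $\langle v^2\rangle=2n-1$.

The walls for $v$ and $v_2$ are locally finite. So we can choose an ample divisor $H\in c^\perp$ which lies on no wall other than $c^\perp$.

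\begin{lem}\label{lem:JH}
Let $E$ be a $\mu$-semi-stable sheaf with respect to $H$ with $v(E)=v$. If $E$ is not $\mu$-stable, then it has exactly two $\mu$-stable Jordan--H\"older factors, and their Mukai vectors are $v_1$ and $v_2$.
\end{lem}

\begin{proof}
Let $w_i$ be the Mukai vectors of the torsion free $\mu$-stable factors, and $r_i=\rk w_i$. By the choice of $H$ and the primitivity of $c$, we have $c_1(w_i)=m_ic$ with $m_i\in\mathbb{Z}$ and $\sum_im_i=1$. Stability and Serre duality give $\langle w_i^2\rangle\ge-2$, and $\langle w_i^2\rangle\ge-1$ if $r_i=1$. In particular $\langle w_i^2\rangle/r_i\ge-1$. Comparing the last components of $\sum_iw_i=v_1+v_2$, we get
\begin{equation}\label{eq:disc}
\sum_i\frac{\langle w_i^2\rangle}{r_i}+b\sum_i\frac{m_i^2}{r_i}=2n+r-2 .
\end{equation}

Suppose that at least two of the $m_i$ are nonzero. Then $\sum_i|m_i|\ge3$, so $\sum_im_i^2/r_i\ge9/r$ by the Cauchy--Schwarz inequality. The left side of \eqref{eq:disc} is then at least $-r+6(2n+r-1)$, which is too large.

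Hence one factor has $m_i=1$, and the others have $m_i=0$. Let $r-j$ be the rank of this factor, where $j\ge1$. By \eqref{eq:disc},
\begin{equation}
-j+\frac{b-2}{r-j}\le 2n+r-2,
\end{equation}
which is equivalent to $(j-1)(2n+j-1)\le2$. Thus $j=1$.

Now there are two factors $w_1,w_2$ of ranks $1$ and $r-1$, and \eqref{eq:disc} reads $\langle w_1^2\rangle+\langle w_2^2\rangle/(r-1)=-1$. The number $\langle w_1^2\rangle$ is odd. If it were at least $1$, then we would have $\langle w_2^2\rangle\le-4$. So $\langle w_1^2\rangle=-1$ and $\langle w_2^2\rangle=0$, which means that $w_i=v_i$.
\end{proof}

\begin{lem}\label{lem:curve}
The moduli space $M_H(v_2)$, with arbitrary determinant, is a non-empty smooth projective curve with a universal family. Its members $B$ are $\mu$-stable vector bundles with $\Ext^2(B,B)=0$.
\end{lem}

\begin{proof}
Let $B$ be $\mu$-semi-stable with $v(B)=v_2$. Applying Lemma \ref{lem:JH} to $\cO_X\oplus B$, we see that $B$ is $\mu$-stable. Hence $M_H(v_2)$ is projective.

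By \cite{N1}, a primitive isotropic Mukai vector of positive rank on an unnodal Enriques surface is represented by a stable sheaf for every general polarization. Taking the polarization close to $H$, we get $M_H(v_2)\ne\emptyset$. A universal family exists because $c$ is primitive.

If $B$ were not locally free, then we would have $\langle v(B^{\vee\vee})^2\rangle\le-2(r-1)<-2$, which is impossible. If $\Ext^2(B,B)\ne0$, then $B\cong B\otimes K_X$, so $B$ is the direct image of a sheaf on $\widetilde X$. By (G1) this gives $c\in2\Num(X)$, a contradiction. Therefore $M_H(v_2)$ is smooth of dimension $\langle v_2^2\rangle+1=1$.
\end{proof}

{\it Proof of Theorem \ref{thm:A}.}
Let $H^\pm$ be general polarizations in the two chambers adjacent to $H$, and set $M^\pm:=M_{H^\pm}(v,L)$. Since $c$ is primitive, these are smooth projective fine moduli spaces of $\mu$-stable sheaves.

Let $Z$ be the space of pairs $(A,B)$ with $A\in\{\cO_X,K_X\}$, $B\in M_H(v_2)$ and $A\otimes\det B=L$. Then $Z\cong M_H(v_2)$. The bundles $A$ and $B$ are $\mu$-stable of degree $0$ and have different ranks. Together with Serre duality and Lemma \ref{lem:curve}, this gives (1) of Definition \ref{defn:simple}. Condition (2) holds with $k=n$.

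By Lemma \ref{lem:JH}, a member of $M^\pm$ which is not $\mu$-stable for $H$ is a non-split extension of such a pair, in which the subsheaf has the smaller $H^\pm$-slope. Conversely, in a non-split extension of such a pair the given subsheaf is the only proper nonzero saturated subsheaf of $H$-degree $0$. So the extension is stable on the corresponding side. Thus, for a suitable labelling of $H^\pm$, the spaces $M^+$ and $M^-$ are separated by a simple wall.

Let $x\in K(X)_\QQ$ be the class with $\rk x=0$, $c_1(x)=H$ and $\chi(x)=0$. Then $x\in W_v$ and $\ell(x)=0$. Up to a nonzero constant, $\theta_Z(x)$ is the class which defines the Donaldson--Uhlenbeck morphism of $M_H(v_2)$. This morphism separates $\mu$-stable vector bundles \cite[sect.~8.2]{HL}, so $\int_Z\theta_Z(x)\ne0$. By Proposition \ref{prop:wall},
\begin{equation}\label{eq:odd}
\ord_\ell(F_{M^+}-F_{M^-})=2n-1\ge3 .
\end{equation}

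Suppose that both $H^*(M^+,\QQ)$ and $H^*(M^-,\QQ)$ are isomorphic to $H^*(X^{[n]},\QQ)$. Then $b_2(M^\pm)=11$, and $\theta_{M^\pm}$ is an isomorphism by Lemma \ref{lem:surj}. Hence both $F_{M^\pm}$ are of Hilbert type, and \eqref{eq:odd} contradicts Lemma \ref{lem:rigid}. The last assertion of the theorem follows, since all Enriques surfaces are deformation equivalent. \qed

\section{Moduli spaces of stable complexes}\label{sect:bridgeland}

In this section $n\ge4$, and $v$ is the Mukai vector of an ideal sheaf of $n$ points. Let $f$ be the class of the half-fibres $C_1,C_2$ in (G2). We choose a nef class $f'$ with $({f'}^2)=0$ and $(f,f')=1$, and set $H:=2f+f'$. Then $H$ is ample and $(H^2)=4$. We write $\deg E:=(c_1(E),H)$.

An effective divisor of degree $1$ is orthogonal to $f$. Hence it has class $f$, and it is $C_1$ or $C_2$.

\subsection{The outer walls}
For $s\in\mathbb{R}$ and $y>0$, let $\sigma_{s,y}$ be the stability condition of \cite{AB} with $B$-field $sH$ and ample class $yH$. We use the following standard facts (see \cite[sect.~6]{MS}).
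\begin{itemize}
\item[(S1)] For a class of rank one, put $\mu:=\deg/4$ and $\Delta:=(\deg^2-8\ch_2)/16$. If it has semi-stable objects, then $\Delta\ge0$. Its numerical walls in the region $s<\mu$ are nested semicircles, whose end points $s_-<s_+$ satisfy $(\mu-s_-)(\mu-s_+)=\Delta$. For a class of rank zero and positive degree, the numerical walls are concentric with centre $\ch_2/\deg$.
\item[(S2)] Stability and semi-stability are constant along a numerical wall. A Jordan--H\"older factor $G$ on a wall satisfies $\deg G-4s\rk G>0$ for $s_-<s<s_+$.
\item[(S3)] Outside all walls, the stable objects of these classes are the $sH$-twisted Gieseker stable sheaves.
\end{itemize}
If $\sigma_{s,y}$ lies on no wall for $v$, then the stable objects with Mukai vector $v$ and trivial determinant form a projective moduli space (\cite{N2}, \cite{NY}). It is fine because $\rk v=1$. It is smooth because $E\not\cong E\otimes K_X$ for its members.

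The next lemma is the usual bound for walls of higher rank (cf.~\cite{ABCH}, \cite{BHL}).

\begin{lem}\label{lem:bound}
Let $E$ be properly semi-stable along a semicircle with end points $s_-<s_+$.
\begin{enumerate}
\item Assume that $\rk E=1$ and $s_+\le\mu$. Then either $\mu-s_-\le2(\mu-s_+)$, or $E$ has one factor of rank one, and its other factors have rank zero and total degree $d$ with $1\le d\le4(\mu-s_+)$.
\item If $\rk E=0$ and $\deg E=1$, then $s_+-s_-\le1/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ and $d'$ be the total rank and degree of the factors of positive rank. By (S2),
\begin{equation}
d'\ge4Rs_+,\qquad\deg E-d'\ge4(\rk E-R)s_- .
\end{equation}
In case (1), the sum of these inequalities is $(R-1)(\mu-s_-)\le R(\mu-s_+)$. If $R\ge2$, we get the first alternative. If $R=1$, then the other factors have rank zero and positive degree, and $d=4\mu-d'\le4(\mu-s_+)$.

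In case (2), we have $R\ge1$, since $1$ is not a sum of two or more positive integers. The sum of the inequalities is $1\ge4R(s_+-s_-)$.
\end{proof}

For $0\le w\le(n-1)/2$, let $\Gamma_w$ be the numerical wall for $v$ with centre $-(n-w)$.

\begin{prop}\label{prop:outer}
The walls for $v$ with centre $\le-(n+1)/2$ are exactly the $\Gamma_w$. Each $\Gamma_w$ is a simple wall with $k=n-w$. The corresponding pairs are
\begin{equation}
A=I_\xi(-C_i),\qquad B\in\Pic^{-(n-w)}(C_i),\qquad \xi\in X^{[w]},\ i=1,2 .
\end{equation}
\end{prop}

\begin{proof}
For $v$ we have $\mu=0$ and $\Delta=n/2$. The end points of a numerical wall with centre $e$ are the roots of $s^2-2es+n/2$. If $e\le-(n+1)/2$, then this polynomial is negative at $s=-n$. Hence
\begin{equation}\label{eq:ends}
s_-<-n,\qquad-1/2<s_+<0 .
\end{equation}
By Lemma \ref{lem:bound}~(1), a properly semi-stable object on this wall has exactly two factors $A$ and $B$, with $\rk A=1$, $\rk B=0$ and $\deg B=1$.

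By Lemma \ref{lem:bound}~(2) and \eqref{eq:ends}, our semicircle lies outside all walls for $v(B)$. So $B$ is a stable sheaf of dimension one and degree $1$. It is therefore a line bundle on $C_1$ or $C_2$, and its degree on that curve is $\ch_2(B)=e$.

We set $w:=n+e\le(n-1)/2$. Then $\ch(A)=(1,-f,-w)$, so that $\mu(A)=-1/4$ and $\Delta(A)=(1+8w)/16$. By (S1), $w\ge0$. Let $s'_-$ be the left end point of a wall for $v(A)$. Lemma \ref{lem:bound}~(1) and (S1) give
\begin{equation}
\mu(A)-s'_-\le\max\bigl(\sqrt{2\Delta(A)},\,4\Delta(A)\bigr)\le2w+\frac12 .
\end{equation}
Hence $s'_->-n>s_-$, and the points of our semicircle near $s_-$ lie outside all walls for $v(A)$. By (S2) and (S3), $A$ is torsion free. The condition on the determinant then gives $A=I_\xi(-C_i)$.

Conversely, the same estimates show that all the listed $A$ and $B$ are stable along $\Gamma_w$, where they have the same phase. So their non-split extensions are stable on the corresponding sides of $\Gamma_w$, which is condition (3) of Definition \ref{defn:simple}. Tensoring with $K_X$ preserves stability. We have $A\not\cong A\otimes K_X$, and $B\not\cong B\otimes K_X$ since $K_X|_{C_i}$ is non-trivial. Thus (1) follows from Serre duality. Finally $\langle v(A),v(B)\rangle=n-w\ge2$.
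\end{proof}

Let $M_0=X^{[n]}$ be the moduli space outside $\Gamma_0$. For $1\le j\le J$, let $M_j$ be the moduli space just inside $\Gamma_{j-1}$. The wall $\Gamma_0$ comes from subschemes contained in a half-fibre, and it already appears in Nuer's description of the nef cone of $X^{[n]}$ \cite{N2}.

\subsection{Comparison of the intersection forms}
We use the coordinates $(t,\alpha)$ on $W_v$ from section \ref{sect:pre}. We set
\begin{equation}
u:=(\alpha,f),\qquad I:=(t,u),\qquad D_j:=F_{M_j}-F_0,\qquad N_j:=2(n-j+1).
\end{equation}
By Proposition \ref{prop:wall}, every $\theta_{M_j}$ is an isomorphism.

\begin{lem}\label{lem:order}
For $1\le j\le J$, we have $\ord_ID_j=N_j$, and $D_j$ is not divisible by $t^2$.
\end{lem}

\begin{proof}
For the wall $\Gamma_w$, we have $\ell=u-(n-w)t$, and $Z$ is the disjoint union of the two spaces $\Pic^{-(n-w)}(C_i)\times X^{[w]}$.

Assume that $\ell(x)=0$. By the Grothendieck--Riemann--Roch theorem, $\lambda_\cB(x)$ has degree $-t$ on $\Pic^{-(n-w)}(C_i)$. As in \eqref{eq:theta0}, we have $\lambda_\cA(x)=-\mu(\alpha-tf)+t\delta$ on $X^{[w]}$. Hence
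\begin{equation}
\int_Z\theta_Z(x)^{2w+1}=-2(2w+1)!!\;t\,G,\qquad G\equiv Q^w\pmod I .
\end{equation}
By Proposition \ref{prop:wall},
\begin{equation}\label{eq:step}
F_{M_{w+1}}-F_{M_w}=\ell^{2(n-w)-1}(\kappa\,tG+\ell h)
\end{equation}
for a constant $\kappa\ne0$ and a polynomial $h$. We have $I=(t,\ell)$ and $Q\notin I$, so the last factor has order exactly $1$. Thus \eqref{eq:step} has order $2(n-w)$ along $I$. Its initial form is a power of $\ell$ times a nonzero expression which is linear in $t$ and $\ell$, so it is not divisible by $t^2$.

Now $D_j$ is the sum of \eqref{eq:step} over $0\le w<j$, and the term $w=j-1$ is the only one of lowest order. This proves both claims.
\end{proof}

{\it Proof of Theorem \ref{thm:B}.}
Suppose that $H^*(M_i,\QQ)\cong H^*(M_j,\QQ)$ for some $0\le i<j\le J$. Then there are $\varphi\in GL(W_v)$ and $\lambda\in\QQ^\times$ with $\varphi^*F_{M_i}=\lambda F_{M_j}$. We denote $\varphi^*Q,\varphi^*t,\varphi^*u$ by $Q',t',u'$, and set $\mathfrak a:=(t,u,t',u')$. Since $n\ge4$, we have $N_J\ge6$. With $D_0=0$, Lemma \ref{lem:order} gives
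\begin{equation}\label{eq:close}
\varphi^*F_0-\lambda F_0=\lambda D_j-\varphi^*D_i\in\mathfrak a^6 .
\end{equation}

(I) We claim that $\varphi^*F_0=\lambda F_0$. The form $Q$ has rank $10$ on the hyperplane $t=0$, so $Q\notin\mathfrak a$. By \eqref{eq:F0} and \eqref{eq:close}, $(Q')^n\equiv\lambda Q^n\pmod{\mathfrak a}$. Hence $Q'=aQ+q$ with $a\in\QQ^\times$, $a^n=\lambda$ and $q\in\mathfrak a$.

If $q\ne0$, then $\nu:=\ord_{\mathfrak a}q$ is $1$ or $2$. In that case $\varphi^*F_0-\lambda F_0$ is a nonzero multiple of $qQ^{n-1}$ modulo $\mathfrak a^{\nu+1}$, which contradicts \eqref{eq:close}. So $Q'=aQ$.

Comparing the terms of order $4$ in \eqref{eq:close}, we now get $(t')^4=a^2t^4$. In particular $\varphi$ preserves the hyperplane $t=0$. On this hyperplane $Q$ has signature $(1,9)$, so $a>0$. Therefore $(t')^2=at^2$. Since $F_0$ is a form of degree $n$ in $Q$ and $t^2$, the claim follows.

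(II) By (I), $\varphi^*D_i=\lambda D_j\ne0$. Hence $i\ge1$ and
\begin{equation}
D_j\in(t,u)^{N_j}\cap(t,u')^{N_i}.
\end{equation}
If $(t,u')=(t,u)$, then $N_j\ge N_i$ by Lemma \ref{lem:order}, which is false because $i<j$. So $t,u,u'$ are linearly independent, and we can take them as part of a system of coordinates.

Consider a monomial of $D_j$ in which $t,u,u'$ have exponents $e_0,e_1,e_2$. Then $e_0+e_1\ge N_j$, $e_0+e_2\ge N_i$ and $e_0+e_1+e_2\le2n$. It follows that
\begin{equation}
e_0\ge N_i+N_j-2n\ge2n-4J+6\ge2 .
\end{equation}
Thus $t^2$ divides $D_j$, which contradicts Lemma \ref{lem:order}. \qed

\begin{thebibliography}{ABCH}

\bibitem[AB]{AB} D. Arcara, A. Bertram, {\it Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. 15 (2013).

\bibitem[ABCH]{ABCH} D. Arcara, A. Bertram, I. Coskun, J. Huizenga, {\it The minimal model program for the Hilbert scheme of points on $\mathbb{P}^2$ and Bridgeland stability}, Adv. Math. 235 (2013).

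\bibitem[Be]{Be} A. Beauville, {\it Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, Geometry and analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995.

\bibitem[Bk]{Bk} T. Beckmann, {\it Birational geometry of moduli spaces of stable objects on Enriques surfaces}, Selecta Math. 26 (2020).

\bibitem[BHL]{BHL} B. Bolognese, J. Huizenga, Y. Lin, E. Riedl, B. Schmidt, M. Woolf, X. Zhao, {\it Nef cones of Hilbert schemes of points on surfaces}, Algebra Number Theory 10 (2016).

\bibitem[EG]{EG} G. Ellingsrud, L. G\"ottsche, {\it Variation of moduli spaces and Donaldson invariants under change of polarization}, J. Reine Angew. Math. 467 (1995).

\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche, M. Lehn, {\it On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001).

\bibitem[ES]{ES} G. Ellingsrud, S. A. Str{\o}mme, {\it Towards the Chow ring of the Hilbert scheme of $\mathbb{P}^2$}, J. Reine Angew. Math. 441 (1993).

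\bibitem[FQ]{FQ} R. Friedman, Z. Qin, {\it Flips of moduli spaces and transition formulas for Donaldson polynomial invariants of rational surfaces}, Comm. Anal. Geom. 3 (1995).

\bibitem[GH]{GH} L. G\"ottsche, D. Huybrechts, {\it Hodge numbers of moduli spaces of stable bundles on K3 surfaces}, Internat. J. Math. 7 (1996).

\bibitem[H]{H} D. Huybrechts, {\it Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999).

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[MS]{MS} E. Macr\`i, B. Schmidt, {\it Lectures on Bridgeland stability}, Moduli of curves, Lect. Notes Unione Mat. Ital. 21, Springer, 2017.

\bibitem[N1]{N1} H. Nuer, {\it A note on the existence of stable vector bundles on Enriques surfaces}, Selecta Math. 22 (2016).

\bibitem[N2]{N2} H. Nuer, {\it Projectivity and birational geometry of Bridgeland moduli spaces on an Enriques surface}, Proc. London Math. Soc. 113 (2016).

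\bibitem[NY]{NY} H. Nuer, K. Yoshioka, {\it MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface}, Adv. Math. 372 (2020).

\bibitem[O]{O} K. O'Grady, {\it The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface}, J. Algebraic Geom. 6 (1997).

\bibitem[Y1]{Y1} K. Yoshioka, {\it Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).

\bibitem[Y2]{Y2} K. Yoshioka, {\it Twisted stability and Fourier--Mukai transform I}, Compositio Math. 138 (2003).

\end{thebibliography}

\end{document}
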